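\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\sang}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Polynomial correlation in the inverse theorem for the Gowers $U^{s+1}[N]$-norm}
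\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be $1$-bounded with $\snorm{f}_{U^{s+1}[N]}\ge\delta$. We prove that $f$ has total correlation $\delta^{O_s(1)}$ with an approximate partition of unity by nilsequences of polylogarithmic dimension. This strengthens the quasipolynomial inverse theorem of Leng, Sah, and Sawhney. We also obtain the optimal correlation $\gg_s\delta^{2^{s+1}/(s+2)}$ with a single nilsequence of polynomial dimension, and show that every inverse theorem requires dimension $\gg_s\log(1/\delta)^{s-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Write $[N]=\{1,\ldots,N\}$ and $\Delta_hf(n)=f(n)\ol{f(n+h)}$. Functions on $[N]$ are always extended by zero.

\begin{definition}
For $k\ge1$ and $f\colon[N]\to\mb C$, the Gowers norm of $f$ is given by
\[\snorm{f}_{U^k[N]}^{2^k}=\sum_{n,h_1,\ldots,h_k\in\mb Z}\Delta_{h_1}\cdots\Delta_{h_k}f(n)\bigg/\sum_{n,h_1,\ldots,h_k\in\mb Z}\Delta_{h_1}\cdots\Delta_{h_k}1_{[N]}(n).\]
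\end{definition}

A \emph{nilsequence of degree $s$} is a function $F(g(n)\Gamma)$ on $[N]$, where $g$ is a polynomial sequence for a nilmanifold $G/\Gamma$ of degree $s$. We always require $|F|\le1$. The dimension, complexity, and Lipschitz norm of a nilsequence are those of $G/\Gamma$ and $F$, as defined in \cite[Sections~2 and~3]{LSS}. In bounds, $\log$ stands for $\max(\log,2)$. Our starting point is the following theorem of Leng, Sah, and Sawhney.

\begin{theorem}[{\cite[Theorem~1.2]{LSS}}]\label{thm:LSS}
Let $0<\delta<1/2$ and let $f\colon[N]\to\mb C$ be $1$-bounded with $\snorm{f}_{U^{s+1}[N]}\ge\delta$. There is a nilsequence $\psi$ of degree $s$ and dimension at most $\log(1/\delta)^{O_s(1)}$, with complexity and Lipschitz norm at most $\exp(\log(1/\delta)^{O_s(1)})$, such that
\[|\E_{n\in[N]}f(n)\ol{\psi(n)}|\ge\exp(-\log(1/\delta)^{O_s(1)}).\]
\end{theorem}

Our main result keeps the dimension polylogarithmic and makes the total correlation polynomial, with an explicit exponent. Put $\kappa_s=2^{5s-4}$.

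\begin{theorem}\label{thm:main}
Let $s\ge1$ and $0<\gamma\le\delta<1/2$, and let $f\colon[N]\to\mb C$ be $1$-bounded with $\snorm{f}_{U^{s+1}[N]}\ge\delta$. There are $m\le\exp(\log(1/\gamma)^{O_s(1)})$ nilsequences $\psi_1,\ldots,\psi_m\colon[N]\to[0,1]$ of degree $s$ such that
\[\E_{n\in[N]}\Big|1-\sum_{i=1}^m\psi_i(n)\Big|\le\gamma\qquad\text{and}\qquad\sum_{i=1}^m|\E_{n\in[N]}f(n)\psi_i(n)|\gg_s\delta^{\kappa_s}.\]
Each $\psi_i$ has dimension at most $\log(1/\gamma)^{O_s(1)}$, complexity $O_s(1)$, and Lipschitz norm $O_s(1)$.
\end{theorem}

Taking $\gamma=\delta$ and keeping the largest term recovers Theorem~\ref{thm:LSS}. We also get a polynomial density increment, where Theorem~\ref{thm:LSS} gives a quasipolynomial one.

\begin{corollary}\label{cor:local}
Under the same hypotheses there is a nilsequence $\psi\colon[N]\to[0,1]$ of degree $s$, dimension at most $\log(1/\delta)^{O_s(1)}$, and complexity and Lipschitz norm $O_s(1)$, such that
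\[\E_{n\in[N]}\psi(n)\ge\exp(-\log(1/\delta)^{O_s(1)})\qquad\text{and}\qquad|\E_{n\in[N]}f(n)\psi(n)|\gg_s\delta^{\kappa_s}\,\E_{n\in[N]}\psi(n).\]
If $f$ is real with mean zero, the absolute value signs may be removed.
\end{corollary}

Our second result is an inverse theorem with a single nilsequence in which every parameter is polynomial.

\begin{theorem}\label{thm:global}
Let $s\ge1$ and $0<\delta<1/2$, and let $f\colon[N]\to\mb C$ be $1$-bounded. There are nilsequences $\psi,\chi$ of degree $s$, dimension at most $\delta^{-O_s(1)}$, and complexity and Lipschitz norm $O_s(1)$, such that:
\begin{itemize}
\item $\snorm{f-\psi}_{U^{s+1}[N]}\le\delta$;
\item if $\snorm{f}_{U^{s+1}[N]}\ge\delta$, then $|\E_{n\in[N]}f(n)\ol{\chi(n)}|\gg_s\delta^{2^{s+1}/(s+2)}$.
\end{itemize}
\end{theorem}

The indicator of an interval of length $\alpha N$ has norm $\asymp_s\alpha^{(s+2)/2^{s+1}}$, and its correlation with any $1$-bounded function is at most $\alpha$. So the correlation in Theorem~\ref{thm:global} is optimal, and the exponent in Theorem~\ref{thm:main} has to grow exponentially in $s$.

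By analogy with the polynomial Freiman--Ruzsa conjecture, one might hope for dimension $O_s(\log(1/\delta))$. This is false for every $s\ge3$.

\begin{proposition}\label{prop:lower}
Let $s\ge2$. Suppose that Theorem~\ref{thm:LSS} holds with dimension at most $d(\delta)$, and with the other three bounds replaced by arbitrary positive functions of $\delta$. Then $d(\delta)\gg_s\log(1/\delta)^{s-1}$ for all small $\delta$.
\end{proposition}

\begin{remark*}
We do not obtain polynomial correlation with a \emph{single} nilsequence of polylogarithmic dimension. The $\psi_i$ in Theorem~\ref{thm:main} may come from different polynomial sequences, and the dimension in Theorem~\ref{thm:global} is larger than in Theorem~\ref{thm:LSS}. Also, the $O_s(1)$ bounds above come from trading complexity for dimension (Lemma~\ref{lem:trade}). The substance of both theorems is the bound on the correlation.
\end{remark*}

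\subsection{History and previous results}
Gowers \cite{Gow01} introduced the uniformity norms and proved an inverse theorem in terms of short progressions. The inverse theorem in terms of nilsequences is due to Green and Tao \cite{GT08} for $s=2$ and to Green, Tao, and Ziegler \cite{GTZ} in general. Manners \cite{Man} gave the first bounds valid for all $s$, with polynomial dimension and doubly exponential bounds elsewhere. Quasipolynomial bounds follow from Sanders \cite{San} for $s=2$. They were proved by Leng \cite{Len23} for $s=3$ and in \cite{LSS} for all $s$. Raghavan \cite{Rag} has since improved the case $s=2$.

For $s=2$, results like ours are implicit in \cite{GT08,San}, since there $f$ has polynomial correlation with locally quadratic phases on translates of a Bohr set. For $s\ge3$ we know of no earlier improvement to the bounds of Theorem~\ref{thm:LSS}. Iterating that theorem gives the conclusions of Theorem~\ref{thm:global} only with quasipolynomial dimension.

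Over $\mb F_p^n$, polynomial bounds are known for $U^3$ by Gowers, Green, Manners, and Tao \cite{GGMT} and for $U^4$ by Green and Peluse \cite{GP}. Both results rest on the polynomial Freiman--Ruzsa theorem, which we do not use. Mili\'cevi\'c \cite{Mil} has proved quasipolynomial bounds for all higher norms in high characteristic.

The work closest to ours in method is OpenAI's proof of quasipolynomial bounds in Szemer\'edi's theorem \cite{OAI}. It contains a ``shift comparison'' theorem that lowers the degree of nilsequence tests, and uses it to find density increments by a constant factor. That argument also combines Theorem~\ref{thm:LSS}, Leng's equidistribution theory \cite{Len23b}, and the method of Kelley and Meka \cite{KM,BS}. The inductive step in our Theorem~\ref{thm:majorant} is a comparison of a related kind for complex-valued functions. Other borrowed ideas are credited where they appear.

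\subsection{Organization of the paper}
Section~\ref{sec:conv} fixes conventions and states the results we quote, and Section~\ref{sec:outline} outlines the argument. Sections~\ref{sec:project} and~\ref{sec:split} contain the work on nilmanifolds common to both theorems. Section~\ref{sec:three} proves an inequality for convolutions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:global} in Section~\ref{sec:global}. The appendices contain Lemma~\ref{lem:trade} and the proof of Proposition~\ref{prop:lower}.

\section{Conventions on nilmanifolds and Bohr sets}\label{sec:conv}
\subsection{Basic notation}
Implied constants may depend on $s$. Most statements involve a parameter $R\ge2$. A quantity is \emph{$R$-bounded} if it is at most $\exp(R^{O(1)})$, and $Q$ denotes an $R$-bounded quantity that may change at each occurrence.

We regard $[N]$ as a subset of $Z=\mb Z/4N\mb Z$. Unless another range is shown, $\E$, $\sang{\cdot,\cdot}$, $\snorm{\cdot}_p$, convolutions, and Fourier coefficients refer to the uniform probability measure $\mu$ on $Z$. Norms of Fourier transforms use counting measure, and $\snorm{\wh f}_1$ is the \emph{Wiener norm} of $f$. We write $T^tf(x)=f(x+t)$, $\mu_A=1_A/\mu(A)$, and $e_\theta(x)=e(\theta x)=\exp(2\pi i\theta x)$. For $f$ supported on $[N]$ we have $\snorm{f}_{U^k[N]}\asymp_k\snorm{f}_{U^k(Z)}$.

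We will pass from characters to nonnegative functions through the identity
\begin{equation}\label{eq:four}
e_\theta=2\sum_{j=0}^3i^j\pi_j,\qquad\text{where}\quad\pi_j=\frac{1+\operatorname{Re}(i^{-j}e_\theta)}4\ge0\quad\text{and}\quad\sum_{j=0}^3\pi_j=1.
\end{equation}

\subsection{Orbits}
\begin{definition}
An \emph{orbit} $\bx=(G/\Gamma,g)$ of degree $k$ consists of a nilmanifold of degree $k$ and a polynomial sequence $g\colon\mb Z\to G$. It has \emph{size $R$} if its dimension is at most $R$ and its complexity is at most $e^R$. We put $d_\bx(n,n')=d(g(n)\Gamma,g(n')\Gamma)$.

A nilsequence on such an orbit has \emph{size $R$} if its Lipschitz norm is at most $e^R$. A \emph{weight} is a nilsequence with values in $[0,1]$.
\end{definition}

Suppose that a $1$-bounded function on $[N]$ is $K$-Lipschitz for $d_\bx$. Then it is a nilsequence on $\bx$ of Lipschitz norm at most $2K+1$: extend its real and imaginary parts to $G/\Gamma$ and project to the unit disc.

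Identify $\log G$ with $\mb R^d$ through the Mal'cev basis, and let $|\cdot|$ be the maximum norm. A \emph{rational subgroup} is a connected subgroup whose Lie algebra has a basis of $R$-bounded height. By Cramer's rule, intersections and projections of rational subgroups are rational. We use the following standard facts about nilmanifolds of size $R$; see \cite[Appendix~A]{GT12}, and \cite[Appendix~B]{Len23b} and \cite[Section~3, Lemma~B.3]{LSS} for the dependence on dimension.
\begin{itemize}
\item[(N1)] The distance $d(x\Gamma,y\Gamma)$ is within a factor $Q$ of $\inf\{|X|\colon x\Gamma=\exp(X)y\Gamma\}$. Every element of $G$ lies in $\exp(X)\Gamma$ for some $|X|\le Q$. Also $q\mb Z^d\subseteq\log\Gamma\subseteq q^{-1}\mb Z^d$ for some positive integer $q\le Q$.
\item[(N2)] Products of $R^{O(1)}$ such nilmanifolds, quotients by rational central subgroups, and the nilmanifolds $H/(H\cap\Gamma)$ for rational $H$ all have size $R^{O(1)}$. They carry the induced filtrations, and their Mal'cev bases have $R$-bounded height in terms of the given ones. The metric on $H/(H\cap\Gamma)$ is within a factor $Q$ of the one inherited from $G/\Gamma$.
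\item[(N3)] If $1/\kappa$ is $R$-bounded, then $G/\Gamma$ has a partition of unity into at most $Q$ functions of Lipschitz norm at most $Q$, with supports of diameter at most $\kappa$.
\end{itemize}

By (N1) and the Baker--Campbell--Hausdorff formula, $\Gamma_q=\exp(q\mb Z^d)$ is a subgroup of $\Gamma$ whenever $q$ is a multiple of a suitable $R$-bounded integer. Its Mal'cev basis is $q$ times that of $\Gamma$. We only use such $q$. Let $\bp_q$ be the orbit $n\mapsto(n/q,n/4N)$ on $\mb R^2/\mb Z^2$, and define the \emph{cover}
\[\bx^{(q)}=(G/\Gamma_q,g)\times\bp_q.\]
If $q'\le Q$ is a multiple of $q$, then $d_{\bx^{(q)}}\le Qd_{\bx^{(q')}}$.

The polynomial sequences are exactly the maps with $\log g(n)=\sum_{i=0}^sn^iX_i$ and $X_i\in\log G_i$. We call $g$
\begin{itemize}
\item \emph{normalized} if $X_0=0$;
\item \emph{smooth} if $|X_i|\le QN^{-i}$ for all $i$;
\item \emph{rational} if the $X_i$ have a common denominator at most $Q$.
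\end{itemize}
By interpolation, the last two notions agree with those of \cite{LSS} up to the value of $Q$. Each class is closed under inverses and products of $O(1)$ terms.

Write $g\sim h$ if $g=\eps h\gamma$ with $\eps$ smooth and $\gamma$ rational. We say that $g$ \emph{factors through} a subgroup $L$ if there is such a factorization in which $\eps,h,\gamma$ are normalized and $h$ takes values in $L$. By (N1), any sequence can be normalized using a constant $\eps$ and a constant $\gamma\in\Gamma$. This changes $d_\bx$ by a factor of at most $Q$.

\begin{lemma}\label{lem:compare}
Let $\bx=(G/\Gamma,g)$ and $\by=(G/\Gamma,h)$ have size $R$, with $g\sim h$. Then $d_\bx\le Qd_{\by^{(q)}}$ on $[N]^2$ for some $q\le Q$.
\end{lemma}
\begin{proof}
Write $g=\eps h\gamma$. The matrices $\operatorname{Ad}(\gamma(n))^{-1}$ have an $R$-bounded common denominator. So do the coefficients of the polynomial $\log(\gamma(n')^{-1}\gamma(n))$, which vanishes when $n=n'$. We may therefore choose $q$ so that $\gamma(n)^{-1}\Gamma_q\gamma(n)\subseteq\Gamma$ for all $n$ and $\gamma(n)\Gamma$ has period $q$.

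The inequality is trivial unless $n\equiv n'\pmod q$. In that case, suppose that $h(n)\Gamma_q=\exp(X)h(n')\Gamma_q$ with $|X|\le Q$. Then
\[g(n)\Gamma=\eps(n)\exp(X)\eps(n')^{-1}\cdot g(n')\Gamma,\]
and $|\log(\eps(n)\exp(X)\eps(n')^{-1})|\le Q(|X|+|n-n'|/N)$. Now apply (N1).
\end{proof}

We need two more results from \cite{LSS}. The first is derived there from \cite{Len23b}.

\begin{theorem}[{\cite[Corollary~5.5]{LSS}}]\label{thm:equi}
Let $(G/\Gamma,g)$ be a normalized orbit of degree $s$ and size $R$, and let $V$ be a rational central subgroup. Let $\xi\colon V\to\mb R$ be a nonzero homomorphism of $R$-bounded height with $\xi(V\cap\Gamma)\subseteq\mb Z$. Suppose that $\snorm{F}_{\mathrm{Lip}}\le e^R$, that $F(vx)=e(\xi(v))F(x)$ for $v\in V$, and that $|\E_{n\in[N]}F(g(n)\Gamma)|\ge e^{-R}$. Then either $N\le Q$, or $g$ factors through a rational subgroup $L$ with $\xi(L\cap V)=0$.
\end{theorem}

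\begin{lemma}[{\cite[Lemma~B.5]{LSS}}]\label{lem:converse}
If a $1$-bounded function $f$ on $[N]$ has correlation at least $e^{-R}$ with a nilsequence of degree $k\le s$ and size $R$, then $\snorm{f}_{U^{k+1}[N]}\ge1/Q$.
\end{lemma}

\subsection{Bohr sets}
For $\Theta\subseteq\wh Z$ put $\snorm{u}_\Theta=\max_{\theta\in\Theta}|1-e(\theta u)|$. The Bohr set $B=\{u\colon\snorm{u}_\Theta\le\rho\}$ has rank $d=|\Theta|$ and radius $\rho\le2$. Its density is at least $(\rho/2\pi)^d$. It has \emph{size $R$} if $d\le R$ and $\rho\ge e^{-R}$.

The dilate $B_\kappa$ has radius $\kappa\rho$. Regularity has its usual meaning, as in \cite{SS}: $|B_{1+\kappa}|=(1+O(d|\kappa|))|B|$ when $d|\kappa|$ is small. Every Bohr set has a regular dilate $B_\kappa$ with $1/2\le\kappa\le1$. A \emph{small dilate} of a regular $B$ is a regular dilate $B_\kappa$ with $1/d\ll\kappa\le1/2$ and $|B+B_\kappa+B_\kappa|\le2|B|$.

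A function $p$ on $Z$ is \emph{$R$-almost periodic} if $|p|\le e^R$ and $|p(x+u)-p(x)|\le e^R\snorm{u}_\Theta$ for some $\Theta$ with $|\Theta|\le R$. We use three simple facts.
\begin{itemize}
\item Such a $p$ is uniformly within any prescribed $1/Q$ of a function of $R$-bounded Wiener norm, namely $p*\mu_B$ for a suitable Bohr set $B$.
\item If $0\le p\le1$, then the restriction of $p$ to $[N]$ is a weight of degree $1$ and size $R^{O(1)}$.
\item Every Bohr set of size $R$ supports a symmetric $R^{O(1)}$-almost periodic function $\beta\ge0$ with $\E\beta=1$, which we call a \emph{kernel}. By regularity, $\mu_{B'}*\mu_{B''}$ is a kernel whenever $B',B''$ are regular of size $R^{O(1)}$.
\end{itemize}

The next theorem is a special case of the Schoen--Sisask form of Croot--Sisask almost periodicity \cite{CS}.

\begin{theorem}[{\cite[Theorem~5.4]{SS}}]\label{thm:SS}
Let $B$ be a regular Bohr set of rank $d$ and radius $\rho$, and let $K\ge2$. Let $A_1,A_2,L\subseteq Z$ be nonempty, with $|A_2+B|\le K|A_2|$ and $|A_1|\le|L|\le K|A_1|$. Put $F=\mu_{A_1}*\mu_{A_2}*1_L$. There is a regular Bohr set $B^*\subseteq B$, of rank at most $d+(\log K)^{O(1)}$ and radius at least $\rho(dK)^{-O(1)}$, such that $\snorm{F*\mu_{B^*}-F}_\infty\le1/4$.
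\end{theorem}

\section{Proof outline}\label{sec:outline}
\subsection{Splitting}
Both theorems are proved by induction on $s$. For many $t$, the derivative $\Delta_tf$ correlates with a nilsequence $\psi_t$ of degree $s-1$. By Theorem~\ref{thm:LSS} we may replace $f$ by a combination of quasipolynomially many nilsequences. Selecting one of them would lose a quasipolynomial factor, so we use this list only to decide which frequencies of $\psi_t$ matter.

A frequency that correlates, even weakly, with two members of the list is determined by them and by lower order data. The other frequencies can be averaged away. The outcome is that $\psi_t(n)$ may be replaced, with negligible loss, by a function of $\bz(n)$ and $\bz(n+t)$. Here the orbit $\bz$ comes from a quasipolynomially long list that does not depend on $t$. For example, $e(2\alpha tn)$ is a function of $\alpha n^2$ and $\alpha(n+t)^2$. What remains is a problem about convolutions.

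\subsection{Polylogarithmic dimension}
For Theorem~\ref{thm:main} we pigeonhole on $\bz$ and on the positions of $\bz(n)$ and $\bz(n+t)$. This makes the sets involved quasipolynomially sparse, but preserves the correlation relative to their densities. The Kelley--Meka method pays only polylogarithmically for such sparsity. It finds a Bohr set on whose translates a polynomial relative correlation survives.

\subsection{A single nilsequence}
For Theorem~\ref{thm:global} we sample polynomially many shifts $t$ instead. A random set of shifts acts as an expander on a fixed space of functions once its cardinality is polynomial in the inverse accuracy and in the logarithm of the dimension. This forces the convolutions to be almost periodic with respect to one Bohr set.

\section{Projecting a nilsequence onto few orbits}\label{sec:project}
We first show that many factorizations can be merged without an induction on dimension.

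\begin{lemma}\label{lem:intersect}
Let $(G/\Gamma,g)$ be a normalized orbit of degree $s$ and size $R$. Suppose that $g$ factors through each of the rational subgroups $L_1,\ldots,L_r$, where $r\le R$. Then either $N\le Q$, or $g$ factors through $L=\bigcap_lL_l$.
\end{lemma}
\begin{proof}
Assume that $N$ is large. Write $\log g(n)=\sum_{j\ge1}n^jX_j$, and suppose that $X_1,\ldots,X_{i-1}\in\log L$. Fix $l$, and cut out $\log L_l$ by integer functionals of $R$-bounded height. Let $E_j$ and $C_j$ be the coefficients of $\log\eps$ and $\log\gamma$ in the factorization through $L_l$.

There are no constant terms. So if $E_{j'},C_{j'}\in\log L_l$ for all $j'<j$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:coeff}
X_j\equiv E_j+C_j\pmod{\log L_l}.
\end{equation}
If also $j<i$, then each of our functionals takes on $C_j$ a rational value with denominator at most $Q$ and magnitude at most $Q/N$. This value is zero, so $C_j,E_j\in\log L_l$. By induction, \eqref{eq:coeff} holds for $j=i$.

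Thus, for every $l$, each functional takes on $X_i$ a value within $QN^{-i}$ of a rational with denominator at most $Q$. Apply Cramer's rule to a maximal set of these functionals that is linearly independent on $\log G_i$. This gives a decomposition $X_i=E+X'+C$ in $\log G_i$, where $|E|\le QN^{-i}$, $X'\in\log L$, and $C$ has denominator at most $Q$.

Replace $g(n)$ by $\exp(-n^iE)g(n)\exp(-n^iC)$. The new sequence still factors through every $L_l$, and its first $i$ coefficients lie in $\log L$. After $s$ such steps we are done.
\end{proof}

In the next statement, the implied constants in the conclusion depend on those in the hypothesis.

\begin{proposition}\label{prop:project}
Let $1\le k\le s$, and let $\mc W$ be a set of $1$-bounded functions on $[N]$. For each integer $S\ge R$, let $\mc X_S$ be a set of orbits of degree $s$ and size $S^{O(1)}$ with the following property. Whenever a nilsequence $\varphi$ of degree $k$ and size $S$ satisfies $|\sang{u,\varphi}|\ge e^{-S}$ for some $u\in\mc W$, there is a nilsequence $\chi$ of size $S^{O(1)}$ on a member of $\mc X_S$ with $|\sang{\chi,\varphi}|\ge\exp(-S^{O(1)})$.

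Let $\by_0$ be an orbit of degree $k$ and size $R$. Then there are $q\le Q$ and a product $\bx$ of at most $R^{O(1)}$ members of $\bigcup_{S\le R^{O(1)}}\mc X_S$ such that the following holds. For every nilsequence $\psi$ of size $R$ on $\by_0$ there is a nilsequence $\psi'$ of size $R^{O(1)}$ on $\bx^{(q)}$ with
\[|\sang{u,\psi-\psi'}|\le e^{-R}\quad\text{for all }u\in\mc W.\]
If $\psi$ is a weight, then so is $\psi'$.
\end{proposition}
\begin{proof}
If $N\le Q$, then $\psi$ is itself a nilsequence of size $R^{O(1)}$ on $\bp_1$. So assume that $N$ is large.

\step{Step 1: The iteration.}
For $j=k,k-1,\ldots,0$ we construct the following data, all of size $R^{O(1)}$:
\begin{itemize}
\item a normalized orbit $\by=(H/\Sigma,h)$ of degree $k$;
\item a product $\bx=(G/\Gamma,g)$ of members of the sets $\mc X_S$ and of orbits $\bp_q$, and a normalized sequence $g^*\sim g$;
\item a rational subgroup $L\le H\times G$ that contains all values of $(h,g^*)$, projects onto $H$, and meets $H_{j+1}\times\{1\}$ trivially;
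\item for each $\psi$, a \emph{substitute}: a nilsequence on $\by$ whose inner product with every $u\in\mc W$ is within $(k-j)e^{-R}/k$ of that of $\psi$, and which is a weight if $\psi$ is.
\end{itemize}
For $j=k$, normalize $\by_0$, let $G$ be trivial, and take $L=H$.

Suppose that we have the data for some $j\ge1$. Since $L$ projects onto $H$, the group $K=\{a\in H\colon(a,1)\in L\}$ is normal in $H$. The group $V=K\cap H_j$ is therefore central, because $[H,V]\subseteq K\cap H_{j+1}=\{1\}$.

\step{Step 2: Averaging away frequencies.}
Let $F$ be the function underlying a substitute, and convolve it with a Fej\'er kernel along the torus $V/(V\cap\Sigma)$. This gives
\[\Big\lVert F-\sum_{\xi\in\Xi}c_\xi F_\xi\Big\rVert_\infty\le\frac{e^{-R}}{4k}.\]
Here $\Xi$ is a set of at most $Q$ frequencies of height at most $Q$, independent of $F$, and $|c_\xi|\le1$. The component $F_\xi$ of $F$ with frequency $\xi$ is $1$-bounded, and its Lipschitz norm is at most that of $F$.

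Fix an integer $S=R^{O(1)}$ that exceeds the current sizes and satisfies $|\Xi|e^{-S}\le e^{-R}/(2k)$. Call $\xi\in\Xi$ \emph{resonant} if some nilsequence of size $S$ on $\by$ with frequency $\xi$ has correlation at least $e^{-S}$ with a member of $\mc W$. Let $\xi_1,\ldots,\xi_r$ be a maximal linearly independent set of resonant frequencies, and let $V_0\le V$ be their common kernel.

Averaging $F$ over $V_0/(V_0\cap\Sigma)$ deletes the components $F_\xi$ with $\xi(V_0)\ne0$ and keeps the others. None of the deleted frequencies is resonant. So this averaging changes inner products with members of $\mc W$ by at most $e^{-R}/k$. It also takes weights to weights.

\step{Step 3: Attaching the resonant frequencies to new orbits.}
For each $l\le r$, the hypothesis supplies an orbit $(G^l/\Gamma^l,g_l)\in\mc X_S$. This orbit carries a nilsequence that correlates with a nilsequence of frequency $\xi_l$ on $\by$. Let $g_l^*$ be the normalization of $g_l$. By Theorem~\ref{thm:equi}, the sequence $(h,g_l^*)$ factors through a rational subgroup $L_l\le H\times G^l$ such that $\xi_l$ vanishes on $L_l\cap(V\times\{1\})$.

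Put $G'=G\times G^1\times\cdots\times G^r$. Let $L'\le H\times G'$ be the intersection of the preimages of $L,L_1,\ldots,L_r$. By Lemma~\ref{lem:intersect},
\[(h,g^*,g_1^*,\ldots,g_r^*)\sim(h',g')\]
for a normalized sequence $(h',g')$ with values in $L'$. If $(a,1)\in L'$ and $a\in H_j$, then $a\in V$ and $\xi_l(a)=0$ for all $l$, so $a\in V_0$.

Use bars for images modulo $V_0$. Then $\ol{L'}$ meets $\ol H_j\times\{1\}$ trivially. Let $H'$ be the projection of $\ol{L'}$ to $\ol H$. The averaged substitutes are nilsequences on $(\ol H/\ol\Sigma,\ol h)$. By Lemma~\ref{lem:compare} and (N2), they are also nilsequences on
\[\big(H'/(H'\cap\ol\Sigma_q),\ol{h'}\big)\times\bp_q\]
for some $q\le Q$. Take this as the new $\by$. Adjoin the $r$ new orbits and $\bp_q$ to $\bx$, and let the new $g^*$ consist of $g'$ and the sequence defining $\bp_q$. Let the new $L$ be the product of $\ol{L'}$ with the diagonal in $\mb R^2\times\mb R^2$. These are the data for $j-1$.

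\step{Step 4: Conclusion.}
When $j=0$, the group $L$ meets $H\times\{1\}$ trivially. It is thus the graph of a homomorphism $\pi\colon L_0\to H$ of $R$-bounded height, where $L_0\le G$ is rational, and $h=\pi\circ g^*$. Choose $q\le Q$ with $\pi(L_0\cap\Gamma_q)\subseteq\Sigma$. By (N1), (N2), and Lemma~\ref{lem:compare},
\[d_\by\le Qd_{(G/\Gamma_q,g^*)}\le Qd_{\bx^{(q')}}\]
on $[N]^2$ for some $q'\le Q$. So the substitutes are nilsequences on $\bx^{(q')}$. The factors of $\bx$ of the form $\bp_{q''}$ can be dropped after replacing $q'$ by a multiple.
\end{proof}

\begin{corollary}\label{cor:model}
Let $\by$ be an orbit of degree $s$ and size $R$. There is a Bohr set $B$ of size $R^{O(1)}$ such that $\snorm{\wh{T^u\psi}-\wh\psi}_\infty\le e^{-R}$ for all $u\in B$ and all nilsequences $\psi$ of size $R$ on $\by$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:project} with parameter $2R$. Take $\mc W$ to consist of the characters of $Z$ restricted to $[N]$, and each $\mc X_S$ to consist of the corresponding circle orbits. We get $\snorm{\wh\psi-\wh{\psi'}}_\infty\le e^{-2R}$. Moreover
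\[|\psi'(n)-\psi'(n')|\le Q\max_i\snorm{\alpha_i(n-n')}_{\mb R/\mb Z}\]
on $[N]^2$, for $R^{O(1)}$ real numbers $\alpha_i$ that do not depend on $\psi$.

Let $B$ have radius $\rho$, and let its frequencies be $1/4N$ and the multiples of $1/4N$ nearest to the $\alpha_i$. Each $u\in B$ is represented by an integer with $|u|\ll\rho N$ and $\snorm{\alpha_iu}_{\mb R/\mb Z}\ll\rho$. Hence $\snorm{T^u\psi'-\psi'}_1\le Q\rho$, and it suffices to take $\rho$ small.
\end{proof}

Call $p\colon Z\to[\kappa/2,2]$ a \emph{$\kappa$-model} of a weight $v$ if $\snorm{\wh p-\wh v}_\infty\le\kappa$. Suppose that $v$ has degree $s$ and size $R$, and that $1/\kappa\ge1$ is $R$-bounded. By Corollary~\ref{cor:model}, $v$ has an $R^{O(1)}$-almost periodic $\kappa$-model, namely $v*\beta+\kappa/2$ for a suitable kernel $\beta$.

\section{Splitting step}\label{sec:split}
In this section $s\ge2$. Theorem~\ref{thm:LSS} enters our proofs only through the following lemma.

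\begin{lemma}\label{lem:list}
Let $f\colon[N]\to\mb C$ be $1$-bounded. There is a sum $F$ of at most $Q$ nilsequences of degree $s$ and size $R^{O(1)}$ with the following property. For each $1$-bounded $f'\colon[N]\to\mb C$, all but $e^{-R}N$ values of $t\in Z$ satisfy
\[|\sang{(f-F)\ol{T^tf'},\psi}|\le e^{-R}\quad\text{and}\quad|\sang{f'\,\ol{T^t(f-F)},\psi}|\le e^{-R}\]
for every nilsequence $\psi$ of degree $s-1$ and size $R$.
\end{lemma}
\begin{proof}
Put $W=e^R$. Let $\ell(z)=|z|^2/2$ for $|z|\le W$, and $\ell(z)=W|z|-W^2/2$ otherwise. The gradient of $\ell$ is the projection to the disc of radius $W$, which is $1$-Lipschitz.

Start with $F=0$, and let $u$ be the pointwise projection of $f-F$ to this disc. Let $\tau>0$ be chosen below. If $\snorm{u/W}_{U^{s+1}[N]}\ge\tau$, Theorem~\ref{thm:LSS} gives a nilsequence $\chi$ of size $\log(1/\tau)^{O(1)}$ with $\operatorname{Re}\sang{u,\chi}\ge\eps=\exp(-\log(1/\tau)^{O(1)})$. Adding $\eps\chi$ to $F$ decreases $\E\ell(f-F)$ by at least $\eps^2/2$. Initially $\E\ell(f-F)\le1/2$, so the process stops within $\eps^{-2}$ steps. At that point
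\[\snorm{u/W}_{U^{s+1}[N]}<\tau\quad\text{and}\quad\snorm{f-F-u}_1\le\E\ell(f-F)/W\le e^{-R}/2.\]

Suppose that the first inequality of the lemma fails for $t$. By Lemma~\ref{lem:converse} we have $\snorm{(u/W)\ol{T^tf'}}_{U^s[N]}\ge1/Q$, with $Q$ independent of $\tau$. The Gowers--Cauchy--Schwarz inequality gives
\[\E_t\snorm{(u/W)\ol{T^tf'}}_{U^s[N]}^{2^s}\ll\tau^{2^s}.\]
So there are at most $e^{-R}N/2$ such $t$, for a suitable $R$-bounded $1/\tau$. The second inequality is handled in the same way.
\end{proof}

A \emph{nil-partition of size $R$} is a family of at most $e^R$ weights of degree $s$ and size $R$, on a common orbit, whose sum is $1_{[N]}$.

\begin{proposition}\label{prop:split}
Let $\mc F$ be a set of at most three $1$-bounded functions on $[N]$. There is a list of at most $Q$ nil-partitions of size $R^{O(1)}$ such that the following holds for all but $e^{-R}N$ values of $t\in Z$. For every nilsequence $\psi$ of degree $s-1$ and size $R$, there are a nil-partition $(\tau_i)$ in the list and coefficients $|c_{ij}|\le1$ with
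\[\Big|\Big\langle f_1\ol{T^tf_2},\ \psi-\sum_{i,j}c_{ij}\,\tau_i\,T^t\tau_j\Big\rangle\Big|\le e^{-R}\quad\text{for all }f_1,f_2\in\mc F.\]
If $\psi$ is a weight, then we may take $c_{ij}\in[0,1]$.
\end{proposition}
\begin{proof}
We may assume that $t$ is an integer with $|t|<N$. Fix an integer $S\ge R$ and $f_1,f_2\in\mc F$. Apply Lemma~\ref{lem:list} to $f_1$ with parameter $3S$ to get $F_1$. Then apply it to $f_2$ with parameter $3S+\log(1+\snorm{F_1}_\infty)$ to get $F_2$. We have
\[f_1\ol{T^tf_2}-F_1\ol{T^tF_2}=(f_1-F_1)\ol{T^tf_2}+F_1\ol{T^t(f_2-F_2)}.\]
So for all but $2e^{-3S}N$ values of $t$, the left side has correlation at most $2e^{-3S}$ with every nilsequence $\varphi$ of degree $s-1$ and size $S$. Discard the exceptional $t$ for all $S,f_1,f_2$; there are at most $e^{-R}N$ of them. Let $\mc L_S$ be the set of orbits that occur in the sums $F_1,F_2$ for this $S$. Then $|\mc L_S|\le\exp(S^{O(1)})$.

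Fix a remaining $t$, and suppose that $|\sang{f_1\ol{T^tf_2},\varphi}|\ge e^{-S}$. Then $\varphi$ has correlation at least $\exp(-S^{O(1)})$ with $\chi_1\ol{T^t\chi_2}$, for some terms $\chi_1$ of $F_1$ and $\chi_2$ of $F_2$. This product is cut off to the interval $[N]\cap([N]-t)$. Smoothing the cutoff turns it into a nilsequence on $\bx_1\times T^t\bx_2\times\bp_1$, where $\bx_1,\bx_2\in\mc L_S$. So Proposition~\ref{prop:project} applies with $k=s-1$ and $\mc W=\{f_1\ol{T^tf_2}\colon f_1,f_2\in\mc F\}$.

Using it with parameter $2R$, we replace $\psi$ by a function $\psi'$ that satisfies
\[|\psi'(n)-\psi'(n')|\le Q\big(d_\bz(n,n')+d_\bz(n+t,n'+t)\big).\]
Here $\bz$ is a cover, with $q\le Q$, of a product of $R^{O(1)}$ members of $\bigcup_{S\le R^{O(1)}}\mc L_S$. As $t$ and $\psi$ vary, there are at most $Q$ possibilities for $\bz$.

For each possibility, fix a sufficiently fine nil-partition $(\tau_i)$ on $\bz$ using (N3). Let $c_{ij}$ be the value of $\psi'$ at any point where $\tau_iT^t\tau_j\ne0$, or $0$ if there is no such point. Then $\sum c_{ij}\tau_iT^t\tau_j$ is within $e^{-2R}$ of $\psi'$ on $[N]\cap([N]-t)$.
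\end{proof}

\section{An inequality for sparse convolutions}\label{sec:three}
Define
\[\Lambda(a,b,c)=\E_{x,t}\,a(x)b(x+t)c(t),\qquad(b\star c)(x)=\E_t\,b(x+t)c(t),\]
so that $\Lambda(a,b,c)=\E\,a\,(b\star c)=\E\,b\,(a*c)$. We say that $\omega\colon Z\to\mb R$ \emph{$R$-dominates} $b$ if
\[|\E bp|\le\E\omega p+e^{-R}\quad\text{for every $R$-almost periodic }p\colon Z\to[0,1].\]
We do not assume that $\omega\ge0$. Put $C_0=6^4$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:three}
There is $C=C(s)$ such that the following holds. Let $v_1,v_2$ be weights of degree $s$ and size $R$, let $A\subseteq Z$, and suppose that $|a|\le v_1$, $|b|\le v_2$, and $|c|\le1_A$. Suppose that $|\omega|\le e^R$ and that $\omega$ $R^C$-dominates $b$. Then for $e^{-R}\le\eta\le1$,
\[|\Lambda(a,b,c)|\le3\eta\,\Lambda(v_1,v_2,1_A)+C_0\eta^{-15}\Lambda(v_1,\omega,1_A)+e^{-R}.\]
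\end{proposition}

The point is that the coefficients on the right do not depend on $R$. We first find a piece of $A$ on which convolution behaves as it would for a dense set. Step~1 below is the sifting argument of Kelley and Meka \cite{KM} with exponent $2$, in the Bohr set form of Bloom and Sisask \cite{BS}.

\begin{lemma}\label{lem:spread}
Let $\mu(A)\ge e^{-R}$, and let $B_0$ be a Bohr set of size $R$. There are a nonempty set $A'\subseteq A$ contained in a translate of $B_0$, and an $R^{O(1)}$-almost periodic kernel $\beta$ supported on $B_0$, such that
\[\snorm{a*c}_2^2\le24\,\snorm{a}_2\max_{\theta\in\wh Z}\snorm{a*(\beta e_\theta)}_2\]
for all $a\colon Z\to\mb C$ and all $c$ with $|c|\le\mu_{A'}$.
\end{lemma}
\begin{proof}
We maintain a regular Bohr set $B\subseteq B_0$ of rank $d$ and, after translating $A$, a set $A'\subseteq A\cap B$ with $\alpha=|A'|/|B|\ge e^{-R}$. Initially these exist by averaging. Let $B',B'',B'''$ be small dilates of $B,B',B''$ respectively, and put
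\[\beta=\mu_{B'}*\mu_{B''},\qquad B^+=B+B'+B'',\qquad r=\mu(B)\,\mu_{A'}*\mu_{-A'}.\]
Note that $|B^+|\le2|B|$.

\step{Step 1: Reducing to the case $\E(\beta*\beta)r^2\le144$.}
If this bound fails, then $\E_{x\in B',\,y\in z+B''}\,r(x-y)^2>144$ for some $z$. Choose $z_1,z_2\in B^+$ independently and uniformly. Let $A_1$ and $A_2$ be the intersections of $(A'-z_1)\cap(A'-z_2)$ with $B'$ and $z+B''$ respectively. A given pair $(x,y)$ lies in $A_1\times A_2$ with probability $\lambda r(x-y)^2$, where $\lambda=\alpha^4|B|^2/|B^+|^2\ge\alpha^4/4$. Therefore
\[|A_1||A_2|-2\,\#\{(x,y)\in A_1\times A_2\colon r(x-y)<8\}\]
has expectation at least $16\lambda|B'||B''|$.

So for some $z_1,z_2$ we have $|A_1||A_2|\ge\alpha^4|B'||B''|$, and at least half of the pairs have their difference in $L=\{u\in A_1-A_2\colon r(u)\ge8\}$. If $|A_1|>|L|$, keep only the $|L|$ elements of $A_1$ that lie in the most such pairs. Now apply Theorem~\ref{thm:SS} to $B'''$ and the sets $-A_1,A_2,L$, with $K=2\alpha^{-4}$. We obtain $B^*$ with $\snorm{1_L*\mu_{B^*}}_\infty\ge1/4$, and hence $\snorm{r*\mu_{B^*}}_\infty\ge2$.

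It follows that $A'$ has density at least $2\alpha$ on a translate of $B^*$, and we pass to this translate. The rank grows by $R^{O(1)}$ and the radius shrinks by a factor $(de^R)^{O(1)}$. This happens at most $2R$ times, so the final Bohr set has size $R^{O(1)}$.

\step{Step 2: Bounding the convolution.}
Write $c=\E_zc_z$, where $c_z(t)=c(t)\beta(t-z)$ vanishes unless $z\in B^+$. Put $g(u)=\sang{T^ua,a}$. Two applications of Cauchy--Schwarz give
\[\snorm{a*c}_2^2\le\mu(B^+)\,\E_z\snorm{a*c_z}_2^2\le2\,\E(\beta*\beta)\,r\,|g|\le24\big(\E(\beta*\beta)|g|^2\big)^{1/2}.\]
Finally,
\[\E(\beta*\beta)|g|^2=\sum_{\theta,\theta'}|\wh a(\theta)|^2|\wh a(\theta')|^2|\wh\beta(\theta'-\theta)|^2\le\snorm{a}_2^2\max_\theta\snorm{a*(\beta e_\theta)}_2^2.\qedhere\]
\end{proof}

Next we treat almost periodic functions in place of weights.

\begin{lemma}\label{lem:dense}
There is a constant $C$ such that the following holds. Let $p_1,p_2\colon Z\to[e^{-R},2]$ be $R$-almost periodic, and suppose that $|a|\le p_1$, $|b|\le p_2$, and $|c|\le1_A$. Suppose that $|\omega|\le e^R$ and that $\omega$ $R^C$-dominates $a$. Then for $e^{-R}\le\eta\le1$,
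\[|\Lambda(a,b,c)|\le\eta\,\Lambda(p_1,p_2,1_A)+C_0\eta^{-3}\Lambda(\omega,p_2,1_A)+e^{-R}.\]
\end{lemma}
\begin{proof}
Let $\kappa=e^{-C'R}$ for a large constant $C'$. Choose a Bohr set $B_0$ of size $R^{O(1)}$ such that translation by an element of $B_0$ changes $p_1$ and $p_2$ by a factor $1+O(\kappa)$. Use Lemma~\ref{lem:spread} to remove pieces $A'$ from $A$ until the remainder has density at most $\kappa$. The remainder contributes $O(\kappa e^{4R})$ to either side.

It therefore suffices to prove the inequality for each piece, with $\mu_{A'}$ in place of $1_A$ and with error $e^{-R}/2$. After translating $b,p_2,c$ we may assume that $A'\subseteq B_0$. Put $X=\E p_1p_2$ and $Y=\E\omega p_2$. These differ from $\Lambda(p_1,p_2,\mu_{A'})$ and $\Lambda(\omega,p_2,\mu_{A'})$ by $O(\kappa e^R)$.

The functions $a'=a\sqrt{p_2/p_1}$ and $b'=b\sqrt{p_1/p_2}$ are bounded by $\sqrt{p_1p_2}$, and $\Lambda(a,b,c)=\Lambda(a',b',c)+O(\kappa)$. By domination and \eqref{eq:four}, we have $|a*(\beta e_\theta)|\le2\omega*\beta+\kappa$ pointwise. Hence
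\[\snorm{a'*(\beta e_\theta)}_2^2\le\E p_2|a*(\beta e_\theta)|+O(\kappa)\le2Y'\]
for all $\theta$, where $Y'=Y+O(\kappa e^R)$. In particular $Y'\ge0$. Lemma~\ref{lem:spread} now gives
\[|\Lambda(a',b',c)|\le X^{1/2}\snorm{a'*c}_2\le6X^{3/4}(Y')^{1/4}\le\eta X+C_0\eta^{-3}Y'.\qedhere\]
\end{proof}

We reduce Proposition~\ref{prop:three} to this case by replacing one function at a time, following the densification idea of Conlon, Fox, and Zhao \cite{CFZ}.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $\sigma=e^{-C'R}$ for a large constant $C'$, and put $X=\Lambda(v_1,v_2,1_A)$ and $Y=\Lambda(v_1,\omega,1_A)$. Every model below is $R^{O(1)}$-almost periodic and is a $\kappa$-model for some $\kappa\le\sigma^2$ with $1/\kappa\le Q$. Replacing $v_1$ or $v_2$ by a model changes $X$ and $Y$ by $O(\sigma)$.

\step{Step 1: Replacing $a$.}
Let $p_0$ be a model of $v_2$, and put $\phi=b\star c$ and $\Phi=p_0\star1_A+\sigma$. By Parseval, $\snorm{(p_0-v_2)\star1_A}_2\le\sigma^2$. So the set $E=\{|\phi|>\Phi\}$ has density at most $\sigma^2$. We have
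\[|\Lambda(a,b,c)|\le\E v_1|\phi|\le\eta\,\E v_1\Phi+\eta^{-1}\E v_1|\phi|^2/\Phi.\]

The function $\phi$ has Wiener norm at most $1$, and $1/\Phi$ is $R^{O(1)}$-almost periodic. Thus $|\phi|^2/\Phi$ is uniformly within $\sigma$ of a function of $R$-bounded Wiener norm. In the last average we may therefore replace $v_1$ by a sufficiently accurate model $p_1$, with error $O(\sigma)$. Put $a_1=1_{Z\setminus E}\,p_1\ol\phi/\Phi$. Then $|a_1|\le p_1$ and
\begin{equation}\label{eq:first}
|\Lambda(a,b,c)|\le\eta X+\eta^{-1}\Lambda(a_1,b,c)+O(\sigma\eta^{-1}).
\end{equation}

\step{Step 2: Replacing $b$.}
Put $\phi'=a_1*c$ and $\Phi'=p_1*1_A+\sigma$, so that $|\phi'|\le\Phi'$ everywhere. Repeat the argument with $\eta^2$ in place of $\eta$. For a sufficiently accurate model $p_2$ of $v_2$, the function $b_1=p_2\ol{\phi'}/\Phi'$ satisfies $|b_1|\le p_2$ and
\begin{equation}\label{eq:second}
\Lambda(a_1,b,c)\le\eta^2X+\eta^{-2}\Lambda(a_1,b_1,c)+O(\sigma\eta^{-2}).
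\end{equation}

\step{Step 3: Applying the almost periodic case.}
Put $\omega_1=p_1(\omega\star1_A+1_E)/\Phi$, so that $|\omega_1|\le4e^R/\sigma$. Almost periodicity is invariant under translation. Hence $\omega\star1_A$ $R^C$-dominates $\phi$, and $\omega\star1_A+1_E$ $R^C$-dominates $1_{Z\setminus E}\ol\phi$.

The function $p_1/\Phi$ is nonnegative and $R^{O(1)}$-almost periodic, with an exponent that does not depend on $C$. So for any fixed $C''$, the function $\omega_1$ $R^{C''}$-dominates $a_1$ once $C$ is large enough. Lemma~\ref{lem:dense}, with parameter $R^{O(1)}$ and with $\eta^4$ in place of $\eta$, gives
\begin{equation}\label{eq:third}
\Lambda(a_1,b_1,c)\le\eta^4X+C_0\eta^{-12}\Lambda(\omega_1,p_2,1_A)+O(\sigma).
\end{equation}

Finally, $\snorm{(p_2-p_0)\star1_A}_2\le2\sigma^2$, and domination gives $\E\omega_1\ge-1$. Therefore
\[\Lambda(\omega_1,p_2,1_A)=\E\omega_1(\Phi-\sigma)+O(\sigma e^R)\le\E p_1(\omega\star1_A)+O(\sigma e^R)=Y+O(\sigma e^R).\]
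Combining this with \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:third} proves the proposition, since the total error is $O(\sigma e^{16R})$.
\end{proof}

\section{Constructing the partition of unity}\label{sec:main}
We prove a dual form of Theorem~\ref{thm:main}, which is better suited to induction.

\begin{theorem}\label{thm:majorant}
For each $s\ge1$ there is $C_s$ such that the following holds. Let $f\colon[N]\to\mb C$ be $1$-bounded, and let $w\colon[N]\to[-e^R,e^R]$. Suppose that
\begin{equation}\label{eq:hyp}
|\E f\psi|\le\E w\psi+\exp(-R^{C_s})
\end{equation}
for every weight $\psi$ of degree $s$ and size $R^{C_s}$. Then $\snorm{f}_{U^{s+1}[N]}^{\kappa_s}\ll\E w+e^{-R}$.
\end{theorem}
\begin{proof}
For $s=1$, \eqref{eq:four} gives $\snorm{f}_{U^2[N]}^2\ll\snorm{\wh f}_\infty\le2\E w+e^{-R}$. Now let $s\ge2$, and assume the result for $s-1$.

Put $\eps=\E w+e^{-R}$. Taking $\psi=1_{[N]}$ shows that $\eps\ge e^{-R}/2$, and we may assume that $\eps\le1$. Let $I$ be an initial or final segment of $[N]$. Applying \eqref{eq:hyp} to a smoothed indicator of $[N]\setminus I$ shows that $\E w1_I\le\eps$. Put $\eta=\eps^{1/16}$ and
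\[w_t=1_{[N]}\cdot T^t\big(3\eta1_{[N]}+C_0\eta^{-15}w\big).\]
Then $|w_t|\le e^{7R}$ and $\E w_t\le(3+C_0)\eta$.

Let $R_1=(7R)^{C_{s-1}}$. Call $t$ \emph{bad} if some weight $\psi$ of degree $s-1$ and size $R_1$ satisfies
\[|\E\psi\Delta_tf|>\E w_t\psi+e^{-R_1}.\]
We claim that at most $e^{-R}N$ values of $t$ are bad.

Suppose not. Apply Proposition~\ref{prop:split} with parameter $3R_1$ and $\mc F=\{f,1_{[N]},e^{-R}w\}$. For at least half of the bad $t$, we get a nil-partition from the list and coefficients $c_{ij}\in[0,1]$ with
\[\sum_{i,j}c_{ij}\big(|\E\tau_i(T^t\tau_j)\Delta_tf|-\E w_t\tau_iT^t\tau_j\big)\ge e^{-R_1}/2.\]
One of the bracketed terms is at least $1/Q$. By pigeonhole, this happens with the same pair $(\tau_i,\tau_j)=(v_1,v_2)$ for all $t$ in a set $A$ of density at least $1/Q$. Choosing phases $c(t)$ for $t\in A$ and averaging over $t$ gives
\[\Lambda(fv_1,\ol fv_2,c)\ge3\eta\,\Lambda(v_1,v_2,1_A)+C_0\eta^{-15}\Lambda(v_1,wv_2,1_A)+1/Q.\]

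None of the bounds so far depends on $C_s$. If $p\colon Z\to[0,1]$ is $R^{O(1)}$-almost periodic, then $v_2p$ is a weight of degree $s$ and size $R^{O(1)}$. So for any fixed $C$, \eqref{eq:hyp} shows that $wv_2$ $R^C$-dominates $\ol fv_2$ once $C_s$ is large enough. This contradicts Proposition~\ref{prop:three}, applied with parameter $R^{O(1)}$, and proves the claim.

If $t$ is not bad, the inductive hypothesis gives $\snorm{\Delta_tf}_{U^s[N]}^{\kappa_{s-1}}\ll\eta$. Therefore
\[\snorm{f}_{U^{s+1}[N]}^{2^{s+1}}\ll\E_t\snorm{\Delta_tf}_{U^s[N]}^{2^s}\ll\eta^{2^s/\kappa_{s-1}}+e^{-R}\ll\eta^{2^s/\kappa_{s-1}},\]
where we used $2^s/\kappa_{s-1}\le2$. Since $\kappa_s=32\kappa_{s-1}$, this says that $\snorm{f}_{U^{s+1}[N]}^{\kappa_s}\ll\eps$.
\end{proof}

The deduction of Theorem~\ref{thm:main} is a duality argument in the style of Gowers \cite{Gow10}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
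Let $R$ be a large constant multiple of $\log(1/\gamma)$. By Theorem~\ref{thm:majorant}, there is $\eps\le1$ with $\eps\gg\delta^{\kappa_s}$ and the following property: for every $w\colon[N]\to[-e^R,e^R]$ with $\E w<\eps$, some weight violates \eqref{eq:hyp}.

Consider finitely supported nonnegative measures $\lambda$ on the weights of degree $s$ and size $R^{C_s}$, with total mass $|\lambda|\le Q_0=2\exp(R^{C_s}+R)$. Put
\[\Psi(\lambda,w)=\sum_\psi\lambda_\psi|\E f\psi|+\E w\Big(1_{[N]}-\sum_\psi\lambda_\psi\psi\Big).\]
For each $w$ there is $\lambda$ with $\Psi(\lambda,w)\ge\eps$. Indeed, take $\lambda=0$ if $\E w\ge\eps$, and otherwise put mass $Q_0$ on a violating weight.

The function $\Psi$ is affine in each variable, and $w$ ranges over a compact convex set. By the minimax theorem, a single $\lambda$ has $\Psi(\lambda,w)\ge\eps/2$ for all $w$. That is,
\[\sum_\psi\lambda_\psi|\E f\psi|\ge\eps/2+e^RD,\qquad\text{where}\quad D=\Big\lVert1_{[N]}-\sum_\psi\lambda_\psi\psi\Big\rVert_1.\]
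The left side is at most $1+D$, so $D\le2e^{-R}$.

Sample $m$ weights independently from $\lambda/|\lambda|$, and multiply each by $|\lambda|/m$. With positive probability, this changes both $D$ and the total correlation by $O(Q_0m^{-1/2})$. So an $R$-bounded $m\ge Q_0$ suffices. Finally, apply Lemma~\ref{lem:trade} to each weight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Apply Theorem~\ref{thm:main} with $\gamma$ a small multiple of $\delta^{\kappa_s}$. The indices with $\E\psi_i\le\gamma/m$ contribute at most $\gamma$ to $\sum_i|\E f\psi_i|$, and $\sum_i\E\psi_i\le1$. So one of the other indices has the required property. If $f$ is real with mean zero, then $\sum_i\E f\psi_i=O(\gamma)$. The positive terms therefore sum to $\gg\delta^{\kappa_s}$, and the same argument applies to them.
\end{proof}

\section{Extracting a single nilsequence}\label{sec:global}
\begin{proposition}\label{prop:global}
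Let $0<\delta<1/2$, and let $f\colon[N]\to\mb C$ be $1$-bounded with $\snorm{f}_{U^{s+1}[N]}\ge\delta$. Then $|\sang{f,\psi}|\ge\delta^{O(1)}$ for some nilsequence $\psi$ of degree $s$ and size $\delta^{-O(1)}$.
\end{proposition}
\begin{proof}
The case $s=1$ is Fourier analysis, so let $s\ge2$ and use induction. For a suitable $R=\delta^{-O(1)}$, there is a set of shifts $t$ of density at least $2/R$, each with a nilsequence $\psi_t$ of degree $s-1$ and size $R$ such that $\sang{\Delta_tf,\psi_t}\ge2/R$. It suffices to find a nilsequence of size $R^{O(1)}$ whose correlation with $f$ is at least $R^{-O(1)}$.

\step{Step 1: A structured replacement for one copy of $f$.}
Use Proposition~\ref{prop:split} to replace each $\psi_t$ by $\sum_{i,j}c_{ij}(t)\tau_iT^t\tau_j$, and group the shifts according to the nil-partition used. Discard the exceptional shifts and the groups of density less than a suitable $1/Q$. The remaining shifts have density at least $1/R$ and satisfy $\operatorname{Re}\sang{\Delta_tf,\psi_t}\ge1/R$. Put $\psi_t=0$ for all other $t\in Z$.

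The operator $\mc Dg=\E_t\psi_tT^tg$ is a contraction on $L^2(Z)$, and $|\sang{f,\mc Df}|\ge R^{-2}$. Therefore $\sang{f,\mc D\mc D^*f}=\snorm{\mc D^*f}_2^2\ge R^{-4}$. The function $\mc D^*f$ is a convex combination of $0$ and of one function for each group $A$, namely
\[\sum_j\tau_j\phi_j,\qquad\text{where}\quad\phi_j(x)=\E_{t\in A}\sum_i\ol{c_{ij}(t)}\,(f\tau_i)(x-t).\]
Each $\phi_j$ is $1$-bounded. It is a sum of convolutions, so its Wiener norm is at most $Q$.

Average $O(R^8)$ random terms of this convex combination, and multiply by a Lipschitz cutoff that vanishes outside $[N]$. After relabeling, we obtain a function
\[F=\sum_j\tau_j\phi_j\qquad\text{with}\qquad|\sang{f,\mc DF}|\ge R^{-4}/2.\]
There are at most $Q$ terms, and the $\tau_j$ are now weights on one orbit of size $R^{O(1)}$ with $\sum_j\tau_j\le1$. For $u\in Z$ define the $1$-bounded function
\[F_u=\sum_j\tau_j\,T^u\phi_j.\]

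\step{Step 2: Sampling the shifts.}
This step is modeled on the theorem of Alon and Roichman \cite{AR}. Let $\eps$ be a small constant multiple of $R^{-16}$. Choose $t_1,\ldots,t_m\in Z$ independently and uniformly, and put
\[D_u=\E_{l\in[m]}\psi_{t_l}T^{t_l}F_u.\]
For all $u,u'$, the function $G=F_u\ol{F_{u'}}$ satisfies
\[|\wh G(\zeta)|\le J(\zeta):=\sum_{j,j'}\sum_{\theta,\theta'}|\wh{\phi_j}(\theta)|\,|\wh{\phi_{j'}}(\theta')|\,|\wh{\tau_j\tau_{j'}}(\zeta-\theta+\theta')|,\]
and $\sum_\zeta J(\zeta)^2\le Q$. Let $\Omega$ be the set of $\zeta\ne0$ with $|\E_{l\in[m]}e(\zeta t_l)|>\eps$. By Hoeffding's inequality, $\sum_{\zeta\in\Omega}J(\zeta)^2$ has expectation at most $4Qe^{-\eps^2m/4}$. Also $\snorm{D_0-\mc DF}_2^2$ has expectation at most $1/m$.

So for some $m=R^{O(1)}$ we can fix the $t_l$ so that $|\sang{f,D_0}|\ge R^{-4}/4$ and
\begin{equation}\label{eq:expander}
\big\lVert\E_{l\in[m]}T^{t_l}(F_u\ol{F_{u'}})-\sang{F_u,F_{u'}}\big\rVert_2\le2\eps\quad\text{for all }u,u'\in Z.
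\end{equation}

Both $F_u$ and $D_u$ have the form $\sum_k\chi_kT^u\varphi_k$, with at most $Q$ terms. Here the $\varphi_k$ have Wiener norm at most $Q$, and the $\chi_k$ are nilsequences on one orbit $\by$ of degree $s$ and size $R^{O(1)}$. (The cutoff in Step~1 removes the jumps at the ends of $[N]-t_l$.) Apply Corollary~\ref{cor:model} to the products $\chi_k\ol{\chi_{k'}}$. It gives a Bohr set $B$ of size $R^{O(1)}$, which we may take to be regular, such that
\begin{equation}\label{eq:stationary}
\sang{F_{v+u},F_{v'+u}}=\sang{F_v,F_{v'}}+O(\eps),\qquad\sang{D_{v+u},D_{v'+u}}=\sang{D_v,D_{v'}}+O(\eps)
\end{equation}
for all $u\in B$ and $v,v'\in Z$.

\step{Step 3: Choosing the almost periods.}
Let $d$ be the rank of $B$, and put $\kappa=\eps/d$. The function
\[\rho(v)=\E_{u\in B}1_B(u+v)\sang{F_{u+v},F_u}\]
is an autocorrelation, so its Fourier coefficients are nonnegative and sum to $\rho(0)\le1$. By regularity and \eqref{eq:stationary}, we have $\rho(v)=\sang{F_v,F_0}+O(\eps)$ for $v\in B_\kappa$.

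Let $B'$ be a regular dilate with $B_{\kappa/6}\subseteq B'\subseteq B_{\kappa/3}$, and put $\nu=\mu_{B'}*\mu_{B'}$. As in \cite{CLS}, sample $O(\eps^{-2})$ characters according to $\wh\rho$, so that $\rho(0)$ times their average is within $\eps$ of $\rho$ in $L^2(\nu)$. Let $B''\subseteq B'_\kappa$ be a Bohr set of size $R^{O(1)}$ on which the sampled characters are within $\eps$ of $1$. For $v\in B''$ we have $\snorm{T^v\nu-\nu}_1\ll\eps$, and hence $\snorm{T^v\rho-\rho}_{L^1(\nu)}\ll\eps$.

Fix $v\in B''$, and write $F'_u=F_{u+v}-F_u$ and $D'_u=D_{u+v}-D_u$. For $u,u'\in B'$, \eqref{eq:stationary} gives
\[\sang{F'_u,F'_{u'}}=2\rho(u-u')-\rho(u-u'+v)-\rho(u-u'-v)+O(\eps).\]
Thus $\E_{u,u'\in B'}|\sang{F'_u,F'_{u'}}|\ll\eps$.

\step{Step 4: Completing the proof.}
We have
\[\E_{u\in B'}\snorm{D'_u}_2^2=\E_{l\in[m]}\E_x\,\psi_{t_l}(x)\,\E_{u\in B'}F'_u(x+t_l)\ol{D'_u(x)}.\]
Apply Cauchy--Schwarz in $(l,x)$, then \eqref{eq:expander} and Step~3. The square of this quantity is at most
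\[\E_{u,u'\in B'}\E\Big[\ol{D'_u}D'_{u'}\cdot\E_{l\in[m]}T^{t_l}(F'_u\ol{F'_{u'}})\Big]\le4\,\E_{u,u'\in B'}|\sang{F'_u,F'_{u'}}|+O(\eps)\ll\eps.\]
By \eqref{eq:stationary}, it follows that $\snorm{D_v-D_0}_2\ll\eps^{1/4}$ for every $v\in B''$.

Let $\beta$ be a kernel supported on $B''$, and put
\[\psi=\E_v\beta(v)D_v=\sum_k\chi_k\cdot(\varphi_k*\beta).\]
Then $|\psi|\le1$ and $|\sang{f,\psi}|\ge R^{-4}/8$. The functions $\varphi_k*\beta$ are all almost periodic with the frequencies of $\beta$. So $\psi$ is a nilsequence of size $R^{O(1)}$ on the product of $\by$ with a torus.
\end{proof}

The optimal correlation now follows by boosting, as in Trevisan, Tulsiani, and Vadhan \cite{TTV}.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\gamma$ be a small constant multiple of $\delta^{2^{s+1}/(s+2)}$. Start with $\psi=0$, and at each stage put $\chi=\psi/\max(|\psi|,\gamma)$. Stop when
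\[\snorm{f-\psi}_{U^{s+1}[N]}\le\gamma\quad\text{and}\quad|\sang{f-\psi,\chi}|\le\gamma.\]

If we do not stop, there is a nilsequence $\varphi$ with $\operatorname{Re}\sang{f-\psi,\varphi}\ge\eta=\gamma^{O(1)}$. It comes from Proposition~\ref{prop:global} applied to $(f-\psi)/2$, or else it is a unimodular multiple of $\chi$. Replace $\psi$ by the pointwise projection of $\psi+\eta\varphi$ to the unit disc. This decreases $\snorm{f-\psi}_2^2$ by at least $\eta^2$, so we stop within $\eta^{-2}$ steps.

Each step introduces at most one new orbit, of size $\gamma^{-O(1)}$. It adds at most $\gamma^{-O(1)}$ to the logarithm of the Lipschitz constant of $\psi$, measured against the sum of the functions $d_\bx$ over the orbits used. So the final $\psi$ and $\chi$ are nilsequences of size $\delta^{-O(1)}$, and Lemma~\ref{lem:trade} applies to them.

If $\snorm{f}_{U^{s+1}[N]}\ge\delta$, then $\snorm{\psi}_{U^{s+1}[N]}\ge\delta/2$. In the definition of the norm, bound $\psi$ by $1$ at all vertices except $n,n+h_1,\ldots,n+h_{s+1}$. This gives $\delta^{2^{s+1}}\ll\snorm{\psi}_1^{s+2}$. Hence
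\[|\sang{f,\chi}|\ge\sang{\psi,\chi}-\gamma\ge\snorm{\psi}_1-2\gamma\gg\delta^{2^{s+1}/(s+2)}.\qedhere\]
\end{proof}

\appendix

\section{Trading complexity for dimension}\label{app:trade}
A $1$-bounded, $2^m$-Lipschitz function of $x\in\mb R/\mb Z$ is an $O(1)$-Lipschitz function of $(x,2x,\ldots,2^mx)$. The same holds on a nilmanifold after lifting to a universal one, a device taken from \cite{GTZ,LSS}.

\begin{lemma}\label{lem:trade}
A nilsequence of degree $s$ and size $R$ can be represented with degree $s$, dimension $R^{O(1)}$, complexity $O(1)$, and Lipschitz norm $O(1)$.
\end{lemma}
\begin{proof}
Let the nilsequence be $F(g(n)\Gamma)$, with Mal'cev basis $X_1,\ldots,X_d$. Take generators $e_1,\ldots,e_d$, where the degree of $e_i$ is the largest $j$ with $X_i\in\log G_j$. Let $\mf u$ be the free Lie algebra on these generators modulo terms of degree greater than $s$, filtered by degree. Put $U=\exp\mf u$, and give $\mf u$ its Lyndon basis, ordered by degree.

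Each basis element involves at most $s$ generators, and brackets respect the multiset of generators involved. Hence the structure constants are integers of size $O(1)$. Moreover, each coordinate of the group law, and of the changes between coordinates of the first and second kind, is a polynomial in $O(1)$ variables with coefficients of height $O(1)$.

After we multiply the basis by a suitable bounded integer, these coefficients are integers. The integer points then form a lattice $\Sigma$, and $U/\Sigma$ has complexity $O(1)$. Put $\rho(x,y)=\inf\{|X|\colon x=\exp(X)y\}$. The same bounds give $\min(\rho(x,y),1)\ll d(x,y)$ on $U/\Sigma$ and on all its powers, uniformly in the dimension.

For a suitable $q\le Q$, the homomorphism $\pi$ given by $e_i\mapsto qX_i$ maps $\Sigma$ into $\Gamma$ and each $U_j$ onto $G_j$. So $g$ lifts to a polynomial sequence $\wt g$ in $U$, and $\wt F=F\circ\pi$ is $Q$-Lipschitz for $\rho$. Let $A$ be the automorphism that multiplies degree $j$ by $2^j$. It maps $\Sigma$ into itself, so it acts on $U/\Sigma$. Choose $m=R^{O(1)}$ so that $2^m$ exceeds the Lipschitz constant of $\wt F$.

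Conjugation preserves the lowest degree component of a logarithm. So any nontrivial conjugate of an element of $\Sigma$ has logarithm of norm at least $1$. Consequently there is $c\gg1$ such that $x=\exp(X)y$ has at most one solution with $|X|\le c$.

Suppose that $A^jx=\exp(Y_j)A^jy$ with $|Y_j|\le2^{-s}c$ for $0\le j\le m$. By uniqueness $Y_{j+1}=AY_j$, and so $|Y_0|\le2^{-m}|Y_m|$. Using $|\wt F|\le1$ in the remaining case, we conclude that
\[|\wt F(x)-\wt F(y)|\ll\min\Big(1,\max_{0\le j\le m}\rho(A^jx,A^jy)\Big).\]
Our nilsequence is therefore $O(1)$-Lipschitz on the orbit $(A^j\wt g)_{0\le j\le m}$ in $(U/\Sigma)^{m+1}$.
\end{proof}

\section{A lower bound for the dimension}\label{app:lower}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a small $\delta$, and put $d=d(\delta)$. Let $r=\lfloor c\log(1/\delta)\rfloor\ge s$, where $c>0$ is a small constant. For a large prime $p$ put $N=(2p)^r$, and embed $\{0,\ldots,p-1\}^r$ in $[N]$ by
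\[\iota(x)=1+\sum_{i=1}^rx_i(2p)^{i-1}.\]
For each of the $p^{\binom rs}$ polynomials $P=\sum_{|I|=s}a_I\prod_{i\in I}x_i$ over $\mb F_p$, let $f_P(\iota(x))=e(P(x)/p)$, and let $f_P=0$ elsewhere.

The map $\iota$ is a Freiman isomorphism, so the $(s+1)$-dimensional cubes in its image are exactly the images of cubes. There are at least $e^{-O(r)}N^{s+2}$ of them, and each contributes $1$ to the Gowers sum of $f_P$. So $\snorm{f_P}_{U^{s+1}[N]}\ge e^{-O(r)}\ge\delta$.

If $P\ne P'$, average over a variable that occurs in $P-P'$ and apply the Schwartz--Zippel lemma to its coefficient. This gives $|\sang{f_P,f_{P'}}|\le s/p$. Let $\eps=\eps(\delta)$ be the correlation in the assumed inverse theorem. For large $p$, Cauchy--Schwarz shows that a $1$-bounded function has correlation at least $\eps/2$ with only $O_\delta(1)$ of the $f_P$.

It remains to count nilsequences up to a uniform error of $\eps/2$. There are $O_\delta(1)$ nilmanifolds with the given bounds, and $O_\delta(1)$ choices of $F$ up to a small error. On each nilmanifold the polynomial sequences form a Lie group of dimension at most $(s+1)d$, in which the $\Gamma$-valued sequences are cocompact. So we may assume that the coefficients of $\log g$ are $O_\delta(1)$.

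Changing these coefficients by $\tau\le N^{-s}$ multiplies $g$ on the left by a polynomial sequence with coefficients $O_\delta(\tau)$. This moves $g(n)\Gamma$ by $O_\delta(\tau N^s)$ for $n\in[N]$. Hence $O_\delta(N^{s(s+1)d})$ nilsequences suffice, and
\[p^{\binom rs}\ll_\delta p^{rs(s+1)d}.\]
Letting $p\to\infty$ gives $d\ge\binom rs/(rs(s+1))\gg\log(1/\delta)^{s-1}$.
\end{proof}

\end{document}
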